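\documentclass[10pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\rk}{\operatorname{rk}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Transfinite Chaining]{Transfinite Chaining and Ergodicity with Isometric Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a nonsingular action of a countable group is ergodic with isometric coefficients (EIC) if and only if it satisfies a transfinite form of weak double ergodicity. This assigns a countable ordinal to each EIC action, and we realize every nonzero countable ordinal by a rigid rank-one infinite measure-preserving transformation. We also show that the EIC transformations form a complete coanalytic set (so EIC has no Borel characterization), while the weak doubly ergodic ones form a $G_\delta$ set. The examples answer questions of Tserunyan and Zomback.
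\end{abstract}

\subjclass[2020]{Primary 37A40; Secondary 37A25, 03E15}

\keywords{Weak Mixing, Metric Ergodicity, Double Ergodicity, Rank-One, Infinite Measure, Coanalytic Set}

\maketitle

\section{Introduction}

A finite measure-preserving transformation is weakly mixing exactly when its cartesian square is ergodic, and exactly when it has no nontrivial factor that is an isometry. Furstenberg \cite{Fu81} gave a further criterion that involves only sets: any two sets $A,B$ of positive measure are both met by a single iterate of $A$. In infinite measure, work starting with Kakutani and Parry \cite{KaPa63} and Aaronson, Lin and Weiss \cite{AaLiWe79} has shown that the classical forms of weak mixing are no longer equivalent. In this paper we find a criterion of Furstenberg's kind that is equivalent to the absence of isometric factors for all nonsingular actions of countable groups. We then show that such a criterion has to be transfinite, even for rank-one transformations. We first recall the notions involved.

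Let a countable group $G$ act nonsingularly on a standard $\sigma$-finite measure space $(X,\mu)$. Transformations are invertible and are identified with $\Z$-actions, and $\N=\{1,2,\ldots\}$. A measurable set is \textbf{positive} if it has positive measure, and two sets \textbf{meet} if their intersection is positive. A \textbf{chain} is a finite list of sets in which each set meets the next.

The action is \textbf{weak doubly ergodic}, or WDE, if for all positive $A,B$ some translate $gA$ meets both $A$ and $B$ \cite{BoFiMaSi01,LoSi17}. It is \textbf{ergodic with isometric coefficients}, or EIC, if every measurable equivariant map from $X$ to a separable metric space on which $G$ acts by isometries is constant a.e.\ \cite{GlWe16}. This property is also called metric or isometric ergodicity, and it is basic to the theory of boundaries of groups \cite{BaFu14}. The action is \textbf{weakly mixing} if its product with every ergodic probability-preserving action is ergodic.

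Glasner and Weiss \cite{GlWe16} proved that an action with ergodic cartesian square is EIC, and that an EIC action is weakly mixing. Loh and Silva \cite{LoSi17} proved that WDE already implies EIC, constructed rigid WDE transformations with non-ergodic square, and left open whether EIC and WDE are equivalent. Haddock, Leng and Silva \cite{HaLeSi22} showed that they are not, using a rank-one transformation from \cite{AdFrSi97}.

Recently Tserunyan and Zomback \cite{TsZo26} introduced intermediate properties. For $k\in\N$, an action is $\boldsymbol{k}$\textbf{-chaining} if for all positive $A,B$ there is a chain
\[
A,\ g_1A,\ \ldots,\ g_kA,\ B,
\]
and it is \textbf{boundedly chaining} if it is $k$-chaining for some $k$. Thus $1$-chaining is WDE. They prove that bounded chaining implies EIC, and that so does a weaker, ``essential'' form of it. They also give an action of a free group that is essentially $1$-chaining but not boundedly chaining. They ask whether a nonsingular action can be $(k+1)$-chaining but not $k$-chaining, whether a weakly mixing $\Z$-action can fail to be boundedly chaining, whether the example of \cite{HaLeSi22} is boundedly chaining, and whether EIC implies essential bounded chaining.

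Our results are as follows. After fixing notation for rank-one transformations in Section~\ref{S:rank1}, we define in Section~\ref{S:index} the \textbf{chaining index} $\chi$ of an action, which is an ordinal or $\infty$. An action is $k$-chaining exactly when $\chi\le k$, and Theorem~\ref{T:EIC} shows that it is EIC exactly when $\chi$ is a countable ordinal. Hence
\[
\text{WDE}\iff\chi\le1\implies\chi\le2\implies\cdots\implies\chi\le\omega\implies\cdots\implies\chi<\omega_1\iff\text{EIC}.
\]

Section~\ref{S:trees} contains the main construction. To each tree $\Theta$ on $\N$ we attach a rigid rank-one infinite measure-preserving transformation $T_\Theta$, and in Theorem~\ref{T:main} we prove that
\[
\chi(T_\Theta)=1+\rk(\Theta).
\]
So every nonzero countable ordinal occurs, and none of the $\omega_1$ implications above can be reversed. The finite ordinals answer the first question of \cite{TsZo26}, and the infinite ones answer the second.

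In Section~\ref{S:borel} we deduce that the EIC infinite measure-preserving transformations form a complete coanalytic set (Theorem~\ref{T:coanalytic}). In finite measure, EIC is equivalent to the convergence of certain Ces\`aro averages. In infinite measure it is not equivalent to any condition built from the numbers $\mu(T^nA\cap B)$, for a countable family of sets $A,B$, by limits and countable quantifiers. By contrast, WDE and each of the $k$-chaining properties are $G_\delta$. In Section~\ref{S:further} we answer the third question of \cite{TsZo26} by showing that the example of \cite{HaLeSi22} has index $3$. In connection with the fourth, we show that our examples of infinite index admit no bound on the length of chains even when $A$ and $B$ are confined to a fixed positive set.

Several ideas come from earlier work. One direction of Theorem~\ref{T:EIC} extends the argument of \cite[Proposition 7.2]{LoSi17}. The other uses the classical construction of a metric from chains (see \cite{Fr37}), and is related to the description of group topologies by sums of sets in \cite{ZePr91}. The model for an unbounded ordinal invariant on a non-Borel class is the work of Beleznay and Foreman \cite{BeFo96} on distal transformations, and trees were coded into transformations by Foreman, Rudolph and Weiss \cite{FoRuWe11}. Height sets that differ from a progression by a prescribed error appear in \cite{Da16}, for example.

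\section{Rank-One Transformations}\label{S:rank1}

We describe rank-one transformations by their height sets, as in \cite{LoSi17}. The data are positive integers $h_0=1,h_1,h_2,\ldots$ and finite sets $H_n$ of nonnegative integers, the \textbf{height sets}. We require that $0\in H_n$, that $|H_n|\ge2$, that distinct elements of $H_n$ differ by at least $h_n$, and that
\begin{equation}\label{E:heights}
h_{n+1}\ge \max H_n+h_n,\qquad h_{n+1}\ge 2|H_n|h_n .
\end{equation}

The \textbf{column} $C_n$ is a stack of $h_n$ intervals of equal length, its \textbf{levels}, and $C_0$ consists of $[0,1)$. To form $C_{n+1}$, cut $C_n$ into $|H_n|$ subcolumns of equal width and place their bases, in order, at the heights listed in $H_n$. Fill the other heights in $\{0,\ldots,h_{n+1}-1\}$ with new intervals, taken from left to right from the unused part of $[0,\infty)$. The map $T$ translates each level to the one above it. By the second inequality in \eqref{E:heights}, the columns exhaust $X=[0,\infty)$. The transformation $T$ is conservative and ergodic and preserves Lebesgue measure $\mu$.

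Let $I_m$ be the base of $C_m$. For $\ell>m$, the levels of $C_\ell$ contained in $I_m$ are its \textbf{descendants}. Their heights form the set
\[
D(I_m,\ell)=H_m+\cdots+H_{\ell-1},
\]
and each element of this sum has a unique representation. Write $p_\ell(x)$ for the height of a point $x$ in $C_\ell$. For a.e.\ $x$ and every $g\in\Z$,
\begin{equation}\label{E:position}
p_\ell(T^gx)=p_\ell(x)+g\qquad\text{for all large }\ell .
\end{equation}

Let $\Aut(X,\mu)$ be the group of measure-preserving transformations with the weak topology, in which $U_j\to U$ when $\mu(U_jA\,\triangle\,UA)\to0$ for every $A$ of finite measure. It is a Polish group, and a sequence converges if both it and the sequence of inverses are Cauchy in this sense. We call $T$ \textbf{rigid} if $T^{n_j}$ tends to the identity for some $n_j\to\infty$. All cartesian powers of a rigid transformation are conservative.

The first lemma is a version of \cite[Proposition 5.1]{LoSi17} for several stages at once.

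\begin{lemma}\label{L:overlap}
Let $\mu(A)<\infty$ and $\ve>0$. There is an $m$ such that for every finite set $F\subset\{m,m+1,\ldots\}$ and all integers $d_n$, $n\in F$, with sum $d$,
\[
\mu(A\cap T^{d}A)\ \ge\ \mu(A)\prod_{n\in F}\frac{|H_n\cap(H_n-d_n)|}{|H_n|}-\ve .
\]
\end{lemma}

\begin{proof}
Choose $m$ and a union $A'$ of levels of $C_m$ with $\mu(A\,\triangle\,A')<\ve/3$. Let $\theta$ be the product in the statement, and let $\ell$ exceed $m$ and all elements of $F$. A level of $C_m$ is divided into levels of $C_\ell$ indexed by $(x_n)\in\prod_{m\le n<\ell}H_n$. A fraction $\theta$ of them have $x_n+d_n\in H_n$ for all $n\in F$, and $T^d$ maps these into the same level of $C_m$. So $\mu(A'\cap T^dA')\ge\theta\mu(A')$, and the inequality for $A$ follows.
\end{proof}

\begin{lemma}\label{L:step}
Let $n_j\to\infty$ with $|H_{n_j}|\le3$, and let $d_j\in H_{n_j}-H_{n_j}$. Suppose that $U_j\to U$ in $\Aut(X,\mu)$ and that $UA$ meets $A$. Then $U_jT^{d_j}A$ meets $A$ for all large $j$.
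\end{lemma}

\begin{proof}
Take $E\subset A\cap U^{-1}A$ with $0<\mu(E)<\infty$. Then
\[
\mu(U_jT^{d_j}A\cap A)\ge\mu(U_jT^{d_j}E\cap UE)\ge\mu(T^{d_j}E\cap E)-\mu(U_jE\,\triangle\,UE).
\]
By Lemma~\ref{L:overlap}, the lower limit of the right side is at least $\mu(E)/3$.
\end{proof}

\section{The Chaining Index}\label{S:index}

\subsection{Definition and Finite Values}
Consider a nonsingular action of a countable group $G$, and let $B,C$ be positive sets. A finite or infinite sequence $A_1,A_2,\ldots$ of positive sets \textbf{links} $B$ to $C$ if there are \emph{distinct} indices $i_1,\ldots,i_r$, with $r\ge0$, and elements $g_1,\ldots,g_r\in G$ such that
\[
B,\ g_1A_{i_1},\ \ldots,\ g_rA_{i_r},\ C
\]
is a chain. An infinite sequence links $B$ to $C$ if and only if one of its finite initial segments does.

Suppose that every infinite sequence of positive sets links $B$ to $C$. Then the finite sequences that fail to do so form a well-founded tree, and we can assign an ordinal to each finite sequence by recursion. Set $v(A_1,\ldots,A_k)=0$ if the sequence links $B$ to $C$, and otherwise set
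\[
v(A_1,\ldots,A_k)=\sup\big\{v(A_1,\ldots,A_k,A)+1:\ A\text{ positive}\big\}.
\]
The \textbf{chaining index} $\chi$ of the action is the supremum, over all positive $B$ and $C$, of the value of $v$ at the empty sequence. If some infinite sequence fails to link some positive $B$ to some positive $C$, we put $\chi=\infty$, which exceeds every ordinal.

For instance, $\chi\le k$ says that any $k$ positive sets link any $B$ to any $C$. The condition $\chi\le\omega$ says that the number of sets needed can be bounded once $B$, $C$ and $A_1$ are known. The index is an invariant of nonsingular isomorphism. Taking preimages of sets shows that the index of a factor is at most that of the action.

We will often use the following consequence of ergodicity: given finitely many positive sets, any positive set contains a positive subset that has a translate inside each of them.

\begin{lemma}\label{L:finite}
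For $k\in\N$, an action is $k$-chaining if and only if $\chi\le k$.
\end{lemma}

\begin{proof}
If $\chi\le k$, then $k$ copies of $A$ link $A$ to $B$. Repeating $A$ at the start of the chain if necessary, we get a chain with exactly $k$ intermediate sets.

Conversely, a $k$-chaining action is ergodic. Given $B,C$ and $A_1,\ldots,A_k$, choose a positive $A\subset B$ with a translate inside each $A_i$, and take a chain $A,g_1A,\ldots,g_kA,C$. Enlarge the first set to $B$ and each $g_iA$ to a translate of $A_i$.
\end{proof}

\subsection{EIC Is Equivalent to Countable Index}
Let $\mathfrak A$ be the space of positive sets modulo null sets, with the metric $m(A\,\triangle\,A')$ for a probability measure $m$ equivalent to $\mu$. This is a Polish space, and for each $g$ the condition that $gA$ meets $A'$ is open in $\mathfrak A^2$. We use the boundedness theorem \cite[Theorem 31.1]{Ke95}: an analytic well-founded relation on a Polish space has countable rank.

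\begin{theorem}\label{T:EIC}
For a nonsingular action of a countable group the following are equivalent:
\begin{enumerate}
\item[(I)] the action is EIC;
\item[(II)] every infinite sequence of positive sets links every positive $B$ to every positive $C$;
\item[(III)] $\chi$ is a countable ordinal.
\end{enumerate}
\end{theorem}

\begin{proof}
(II)$\implies$(I). Let $\phi:X\to(Z,d)$ be an equivariant map as in the definition of EIC that is not constant a.e. The support of the image measure contains two points $z,z'$, say at distance $3\ve>0$. Let $B$ and $C$ be the preimages of the open balls of radius $\ve$ about $z$ and $z'$, and let $A_j$ be the preimage of the open ball of radius $2^{-j-1}\ve$ about $z$. Up to a null set, $\phi$ maps each translate of $A_j$ into a set of diameter at most $2^{-j}\ve$. If $(A_j)$ linked $B$ to $C$, we would get $d(z,z')<\ve+\sum_j2^{-j}\ve+\ve=3\ve$, which is false.

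(I)$\implies$(II). An EIC action is ergodic, since the indicator of an invariant set is an equivariant map to a two-point space. Suppose that $(A_j)_{j\in\N}$ does not link $B$ to $C$. For each $n\in\N$ choose a positive set $D_n$ with a translate inside each of the $2^n$ sets $A_j$, $2^n\le j<2^{n+1}$. After discarding an invariant null set we may assume two things: the translates of each $D_n$ cover $X$, and any two translates of sets from $\{B,C,D_1,D_2,\ldots\}$ either meet or are disjoint.

Give a chain $g_1D_{n_1},\ldots,g_rD_{n_r}$, $r\ge1$, the weight $\sum_i2^{-n_i}$. For $x,y\in X$, let $d(x,y)$ be the infimum of $1$ and the weights of all such chains with $x$ in the first set and $y$ in the last. There are countably many chains, so $d$ is measurable. It is symmetric and $G$-invariant. The covering assumption gives $d(x,x)=0$, and the second assumption lets us concatenate chains, which gives the triangle inequality. For each $n$, the space $X$ is covered by countably many sets of diameter at most $2^{-n}$. So identifying points at distance $0$ gives a separable metric space $Z$ on which $G$ acts by isometries, and the quotient map $\phi:X\to Z$ is measurable and equivariant.

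Suppose that $d(x,y)<1$ for some $x\in B$ and $y\in C$. Then there is a chain $B,g_1D_{n_1},\ldots,g_rD_{n_r},C$ in which each value $n$ occurs fewer than $2^n$ times among the $n_i$. We can therefore enlarge the intermediate sets to translates of sets $A_j$ with distinct indices, contrary to our supposition. Hence $d=1$ on $B\times C$, so $\phi$ is not constant a.e. This contradicts (I).

(II)$\iff$(III). By definition (III) implies (II). Assume (II). The tuples $(B,C,A_1,\ldots,A_k)$ for which $A_1,\ldots,A_k$ does not link $B$ to $C$ form a Borel subset of $\bigsqcup_{k\ge0}\mathfrak A^{k+2}$. Proper extension is a well-founded Borel relation on this set, so it has a countable rank $\beta$, and $\chi\le1+\beta$.
\end{proof}

\subsection{Return Times}
For a transformation $T$ and a positive set $A$, let
\[
N(A)=\{n\in\Z:\ T^nA\text{ meets }A\}.
\]
This set is symmetric, contains $0$, and does not change when $A$ is translated. The next two lemmas reduce linking to a problem about sums of integers.

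\begin{lemma}\label{L:sufficient}
Let $T$ be ergodic, and let $A_0,\ldots,A_k$ be positive sets with $A_0\subset B$ and $T^qA_0\subset C$. If $q\in N(A_0)+\cdots+N(A_k)$, then $A_1,\ldots,A_k$ links $B$ to $C$.
\end{lemma}

\begin{proof}
Write $q=u_0+\cdots+u_k$ with $u_i\in N(A_i)$, and put $z_0=0$ and $z_i=u_1+\cdots+u_i$. The set $A_0\cap T^{u_0}A_0$ is positive and lies in $B$, and $T^{z_k}=T^{q-u_0}$ maps it into $C$. By ergodicity it has a positive subset $E$ such that, for suitable integers $g_i$,
\[
T^{z_{i-1}}E\subset T^{g_i}(A_i\cap T^{-u_i}A_i),\qquad i=1,\ldots,k.
\]
Then $T^{g_i}A_i$ contains both $T^{z_{i-1}}E$ and $T^{z_i}E$, so $B,T^{g_1}A_1,\ldots,T^{g_k}A_k,C$ is a chain.
\end{proof}

\begin{lemma}\label{L:necessary}
Let $T$ be rank-one, let $0=m_0<m_1<\cdots<m_k$, and set $f(n)=|\{i:\ 0\le i\le k,\ m_i\le n\}|$. If $I_{m_1},\ldots,I_{m_k}$ links $I_0$ to $TI_0$, then $1$ is a finite sum $\sum_ny_n$ in which each $y_n$ is a sum of $f(n)$ elements of $H_n-H_n$.
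\end{lemma}

\begin{proof}
Take a chain $I_0,T^{g_1}I_{m_{i_1}},\ldots,T^{g_r}I_{m_{i_r}},TI_0$ with distinct $i_1,\ldots,i_r\ge1$. Choose points $x_0,\ldots,x_r$ satisfying \eqref{E:position} in the $r+1$ intersections of consecutive sets. For large $\ell$,
\begin{align*}
p_\ell(x_j)-p_\ell(x_{j-1})&\in D(I_{m_{i_j}},\ell)-D(I_{m_{i_j}},\ell),\qquad j=1,\ldots,r,\\
p_\ell(x_0)-(p_\ell(x_r)-1)&\in D(I_0,\ell)-D(I_0,\ell).
\end{align*}
The left sides add up to $1$. Expand each descendant set as a sum of height sets. Then $H_n-H_n$ occurs at most $f(n)$ times, and it contains $0$.
\end{proof}

For an ergodic transformation, let $L_k$ be the set of integers that, for every positive $A$, are a sum of $k+1$ elements of $N(A)$.

\begin{proposition}\label{P:basis}
Let $T$ be ergodic. Then $L_k$ is a subgroup of $\Z$, and $T$ is $k$-chaining if and only if $1\in L_k$. If $Y$ is positive and the $k$-chaining condition holds for all positive $A,B\subset Y$, then $N(Y)\subset L_k$.
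\end{proposition}

\begin{proof}
Clearly $L_k$ is symmetric and contains $0$. Let $q,q'\in L_k$ and let $A$ be positive. Write $q=u_0+\cdots+u_k$ with $u_i\in N(A)$, and choose a positive $A'$ with a translate inside each $A\cap T^{-u_i}A$. Then $u_i+N(A')\subset N(A)$. Writing $q'$ as a sum of $k+1$ elements of $N(A')$, we see that $q+q'$ is a sum of $k+1$ elements of $N(A)$. So $L_k$ is a group.

Let $Y$ be as in the statement, $q\in N(Y)$, and $A$ positive. Choose a positive $A'\subset Y\cap T^{-q}Y$ with a translate inside $A$. A chain $A',T^{g_1}A',\ldots,T^{g_k}A',T^qA'$ expresses $q$ as a sum of $k+1$ elements of $N(A')\subset N(A)$. Thus $N(Y)\subset L_k$. Taking $Y=X$ shows that $k$-chaining implies $1\in L_k$. Conversely, if $1\in L_k$ then $L_k=\Z$. Given positive $A,B$, choose a positive $A_0\subset A$ and $q$ with $T^qA_0\subset B$, and apply Lemma~\ref{L:sufficient} with $A_1=\cdots=A_k=A$.
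\end{proof}

\section{A Rigid Transformation of Each Chaining Index}\label{S:trees}

A \textbf{tree} is a nonempty set $\Theta$ of finite sequences from $\N$ that is closed under taking initial segments. We write $|t|$ for the length of a sequence $t$, $t|i$ for its initial segment of length $i$, and $s\preceq t$ when $s$ is an initial segment of $t$. If $\Theta$ has no infinite branch, define
\[
\rk(t)=\sup\{\rk(t')+1:\ t'\in\Theta,\ t\preceq t',\ |t'|=|t|+1\}
\]
for $t\in\Theta$, and let $\rk(\Theta)=\rk(\emptyset)$. Otherwise let $\rk(\Theta)=\infty$. Every countable ordinal is the rank of a tree.

A \textbf{node} is a nonempty strictly increasing finite sequence $s=(s_1,\ldots,s_k)$ from $\N$. The \textbf{children} of a node, or of the empty sequence, are the nodes that extend it by one term. Given $\Theta$, call $s$ \textbf{live} if there is $t\in\Theta$ with $|t|=|s|$ and $t_i\le s_i$ for all $i$, and \textbf{dead} otherwise. The empty sequence counts as live.

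The idea is to let each dead node $s$ provide one way of writing a given integer as a sum of return times, with the initial segment $s|i$ requiring $i+1$ summands at a particular stage. Each new set $A_i$ then allows one more step along a sequence of nodes, and the linking is complete when a dead node is reached.

There is one obstacle. If the remainder left after each step were an integer, some nonzero remainder would lie in a group $L_k$, and for an EIC transformation this forces finite index. We therefore spread each step over infinitely many stages, so that it corresponds to a limit of powers of $T$.

\subsection{The Construction}
List the nodes as $s^0,s^1,\ldots$ so that each comes after those that are its proper initial segments. Each stage $n\ge0$ has a unique expression $n=2^i(2l+1)-1$ with $i,l\ge0$. We assign it to the node $\sigma(n)=s^i$, and call it a \textbf{marker stage} if $l=0$, a \textbf{long stage} if $l$ is odd, and a \textbf{test stage} otherwise.

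Thus each node $s$ has a single marker stage $\nu(s)$, followed by infinitely many long stages and infinitely many test stages. All stages of nodes that properly extend $s$ also come after $\nu(s)$. Set
\[
\gamma_n=\begin{cases}|\sigma(n)|+1&\text{if $n$ is a marker stage,}\\ 1&\text{if $n$ is a long stage,}\\ 0&\text{if $n$ is a test stage.}\end{cases}
\]
Fix a sequence $(q_j)_{j\in\N}$ in which every integer appears infinitely often.

Let $K_n=(n+1)2^{n+1}$. Let $n'>n$ be least such that each of the finitely many nodes $s$ with $\nu(s)\le n$ has a long stage in $(n,n']$, and put $M_n=K_0+\cdots+K_{n'}$. Starting from $h_0=1$, define recursively
\begin{equation}\label{E:scales}
\begin{gathered}
b_n=\sum_{m<n}(1+\gamma_m)a_m+\sum_{j:\ \nu((j))\le n}|q_j|,\\
a_n=h_n+M_nb_n+1,\qquad h_{n+1}=2^{n+3}a_n ,
\end{gathered}
\end{equation}
where $(j)$ is the node of length one with entry $j$. None of these numbers depends on $\Theta$.

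If $n$ is a test stage of a dead node $s$, set
\begin{equation}\label{E:defect}
\delta_n=q_{s_1}-\sum_{m<n,\ \sigma(m)\preceq s}\gamma_ma_m .
\end{equation}
At all other stages set $\delta_n=0$. In every case $|\delta_n|\le b_n$. The height sets are
\[
H_n=\begin{cases}\{0,\ a_n\}&\text{if $n$ is a marker stage,}\\ \{0,\ a_n,\ 2a_n,\ \ldots,\ (2^{n+1}-1)a_n\}&\text{if $n$ is a long stage,}\\ \{0,\ a_n,\ 2a_n+\delta_n\}&\text{if $n$ is a test stage.}\end{cases}
\]
Distinct elements of $H_n$ differ by at least $a_n-b_n\ge h_n$, and \eqref{E:heights} holds. Let $T=T_\Theta$ be the resulting rank-one transformation of $[0,\infty)$.

For a node $s$, let $W_s(n)$ be the sum of $a_m$ over the long stages $m<n$ of $s$.

\begin{lemma}\label{L:limits}
$T$ is rigid. For each node $s$ the limit $V_s=\lim_{n\to\infty}T^{W_s(n)}$ exists in $\Aut(X,\mu)$, and $V_s$ tends to the identity as $\nu(s)\to\infty$.
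\end{lemma}

\begin{proof}
At a long stage, $|H_n\cap(H_n-a_n)|/|H_n|=1-2^{-n-1}$. Let $\mu(A)<\infty$. Since $\prod_{n\ge m}(1-2^{-n-1})\to1$, Lemma~\ref{L:overlap} gives
\[
\lim_{m\to\infty}\ \sup_F\ \mu\big(A\,\triangle\,T^{\sum_{n\in F}a_n}A\big)=0,
\]
where $F$ ranges over the finite sets of long stages $n\ge m$. Taking $F$ to be a single stage proves rigidity. The same limit shows that $T^{W_s(n)}$ and $T^{-W_s(n)}$ are Cauchy sequences. It also gives the last claim, because all long stages of $s$ exceed $\nu(s)$.
\end{proof}

As limits of powers of $T$, the transformations $V_s$ commute with $T$ and with each other.

\subsection{The Upper Bound}

\begin{lemma}\label{L:upper}
If $\Theta$ has no infinite branch, then $\chi(T)\le1+\rk(\Theta)$.
\end{lemma}

\begin{proof}
Fix positive sets $B,C$. By ergodicity there are a positive $A_0\subset B$ and $q\in\Z$ with $T^qA_0\subset C$. For a node $s$ of length $k$, put
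\[
u_l(s)=\sum_{i=l}^ka_{\nu(s|i)}\quad(1\le l\le k),\qquad U(s)=T^{u_1(s)}\prod_{i=1}^kV_{s|i}.
\]
Say that a sequence $A_1,\ldots,A_k$ of positive sets \textbf{follows} $s$ if $q_{s_1}=q$, the set $U(s)A_0$ meets $A_0$, and $u_l(s)\in N(A_l)$ for $l=1,\ldots,k$. By convention the empty sequence of sets follows $\emptyset$, and $U(\emptyset)$ is the identity.

\smallskip
\emph{Claim 1. If $A_1,\ldots,A_k$ follows $s$ and $A_{k+1}$ is positive, then $A_1,\ldots,A_{k+1}$ follows a child of $s$.}

Let $s'$ be the child with last entry $j$, and let $d_j=a_{\nu(s')}$. As $j\to\infty$ we have $\nu(s')\to\infty$, so $V_{s'}$ tends to the identity. Also
\[
U(s')=U(s)V_{s'}T^{d_j},\qquad u_l(s')=u_l(s)+d_j\quad(l\le k),\qquad u_{k+1}(s')=d_j .
\]
Lemma~\ref{L:step}, applied to each of $A_0,\ldots,A_{k+1}$, gives the required intersections for all large $j$. When $k=0$ we also choose $j$ with $q_j=q$.

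\smallskip
\emph{Claim 2. If $A_1,\ldots,A_k$ follows a dead node $s$, then it links $B$ to $C$.}

Here $k\ge1$. Let $n\to\infty$ through the test stages of $s$, and put
\[
z_n=u_1(s)+\sum_{i=1}^kW_{s|i}(n).
\]
Then $T^{z_n}\to U(s)$. Both $a_n+\delta_n$ and $-a_n$ lie in $H_n-H_n$. So by Lemma~\ref{L:step}, for large $n$,
\[
z_n+a_n+\delta_n\in N(A_0),\qquad u_1(s)-a_n\in N(A_1).
\]
We also have $u_l(s)\in N(A_l)$ for $2\le l\le k$. By \eqref{E:defect}, the sum of these $k+1$ integers is
\[
\delta_n+\sum_{i=1}^k\Big((i+1)\,a_{\nu(s|i)}+W_{s|i}(n)\Big)=q_{s_1}=q .
\]
The claim follows from Lemma~\ref{L:sufficient}.

\smallskip
Set $w(s)=0$ if $s$ is dead. If $s$ is live, set
\[
w(s)=1+\max\{\rk(t):\ t\in\Theta,\ |t|=|s|,\ t_i\le s_i\text{ for all }i\},
\]
a maximum over a finite set. Deleting the last entry of a nonempty $t\in\Theta$ increases its rank. Hence $w(s')<w(s)$ whenever $s$ is live and $s'$ is a child of $s$.

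By Claim 1, every infinite sequence of positive sets has an initial segment that follows a dead node, since $w$ cannot decrease forever. By Claim 2 it links $B$ to $C$, so the function $v$ is defined for this pair. The two claims and induction on $w(s)$ now show that $v(A_1,\ldots,A_k)\le w(s)$ whenever $A_1,\ldots,A_k$ follows $s$. In particular $v(\emptyset)\le w(\emptyset)=1+\rk(\Theta)$.
\end{proof}

\subsection{The Lower Bound}
We show next that any way of writing $1$ as a sum of differences of heights must use a dead node. A node has infinitely many test stages, so their combined contribution to an early scale $a_m$ has no bound in advance. The long stages supply the bound we need.

\begin{lemma}\label{L:dead}
Let $0<m_1<\cdots<m_k$, where $k\ge0$, and suppose that $I_{m_1},\ldots,I_{m_k}$ links $I_0$ to $TI_0$. Then there is a dead node $s$ with $|s|\le k$ and $\nu(s|i)\ge m_i$ for $1\le i\le|s|$.
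\end{lemma}

\begin{proof}
Let $f$ and $(y_n)$ be as in Lemma~\ref{L:necessary}, and note that $f(n)\le n+1$. From the form of $H_n$ we can write $y_n=c_na_n+e_n\delta_n$, with integers $c_n,e_n$ that vanish for large $n$ and satisfy the following:
\begin{itemize}
\item $|c_n|\le K_n$ and $|e_n|\le K_n$ for all $n$;
\item $|c_n|\le f(n)$ if $n$ is a marker stage;
\item $e_n=0$ unless $n$ is a test stage of a dead node.
\end{itemize}
For a node $s$ and a stage $m$, put
\[
E_s(m)=\sum_{n>m,\ s\preceq\sigma(n)}e_n,\qquad E_s=E_s(\nu(s))=\sum_{n:\ s\preceq\sigma(n)}e_n .
\]
Substituting \eqref{E:defect} into $1=\sum_ny_n$ gives
\begin{equation}\label{E:relation}
1=\sum_{j}q_jE_{(j)}+\sum_m\kappa_ma_m,\qquad\text{where }\ \kappa_m=c_m-\gamma_mE_{\sigma(m)}(m).
\end{equation}
Both sums have finitely many nonzero terms.

\smallskip
\emph{Claim. There is a $j$ such that $E_{(j)}\ne0$ and $\kappa_m=0$ for all $m\ge\nu((j))$.}

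If every $\kappa_m$ vanishes, this is immediate from \eqref{E:relation}. Otherwise let $p$ be the largest stage with $\kappa_p\neq0$. If the claim fails, then $E_{(j)}=0$ whenever $\nu((j))>p$.

Let $s$ be any node with $\nu(s)\le p$. It has a long stage $l\in(p,p']$. There $\kappa_l=0$ and $\gamma_l=1$, so $E_s(l)=c_l$. Since $e_l=0$, for every $m\le p$ we get
\[
|E_s(m)|\le|c_l|+\sum_{n<l}|e_n|\le M_p .
\]
Therefore $|\kappa_m|\le(1+\gamma_m)M_p$ for $m<p$, and $|E_{(j)}|\le M_p$ when $\nu((j))\le p$. Now \eqref{E:relation} and \eqref{E:scales} give
\[
a_p\le|\kappa_p|\,a_p\le1+M_pb_p<a_p .
\]
This contradiction proves the claim.

\smallskip
If a node $s$ is live, then $e_n=0$ at all of its own stages, so $E_s$ is the sum of $E_{s'}$ over its children $s'$. Thus a live node with $E_s\ne0$ has a child with $E_{s'}\ne0$. Only finitely many nodes have $E_s\ne0$. Starting from the node $(j)$ of the claim, we therefore reach a dead node $s$ with $s_1=j$ and $E_{s|i}\ne0$ for $1\le i\le|s|$.

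For each such $i$ the marker stage $n=\nu(s|i)$ is at least $\nu((j))$, so $\kappa_n=0$. Hence
\[
f(n)\ge|c_n|=(i+1)\,|E_{s|i}|\ge i+1 .
\]
By the definition of $f$, this means that $i\le k$ and $m_i\le n$.
\end{proof}

\begin{lemma}\label{L:lower}
For every tree $\Theta$, $\chi(T)\ge1+\rk(\Theta)$.
\end{lemma}

\begin{proof}
Let $t\in\Theta$ have length $k\ge0$. Put $m_0=0$. For $1\le i\le k$, let $m_i$ be the least integer that exceeds $m_{i-1}$ and also exceeds $\nu(s)$ for every node $s$ whose last entry is less than $t_i$. There are finitely many such nodes, because nodes are increasing sequences. Let $\Phi(t)=(I_{m_1},\ldots,I_{m_k})$. The map $\Phi$ preserves lengths and initial segments.

Suppose that $\Phi(t)$ links $I_0$ to $TI_0$, and let $s$ be the dead node given by Lemma~\ref{L:dead}. Since $\nu(s|i)\ge m_i$, we have $s_i\ge t_i$ for all $i\le|s|$. The initial segment of $t$ of length $|s|$ then shows that $s$ is live, a contradiction. So no $\Phi(t)$ links $I_0$ to $TI_0$.

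An infinite branch of $\Theta$ therefore gives $\chi(T)=\infty$. If there is no infinite branch, consider the function $v$ for the pair $I_0,TI_0$. We have $v(\Phi(t))\ge1$ for every $t\in\Theta$, and $v(\Phi(t))>v(\Phi(t'))$ whenever $t'\in\Theta$ extends $t$ by one term. By induction on the rank, $v(\Phi(t))\ge1+\rk(t)$. Take $t=\emptyset$.
\end{proof}

\begin{theorem}\label{T:main}
For every tree $\Theta$, the transformation $T_\Theta$ is rigid, rank-one and infinite measure-preserving, and $\chi(T_\Theta)=1+\rk(\Theta)$. It is EIC if and only if $\Theta$ has no infinite branch. In particular, every countable ordinal $\alpha\ge1$ is the chaining index of a rigid rank-one infinite measure-preserving transformation.
\end{theorem}

\begin{proof}
The first statement combines Lemmas~\ref{L:limits}, \ref{L:upper} and \ref{L:lower}, and the second follows by Theorem~\ref{T:EIC}. Every countable $\alpha\ge1$ has the form $1+\beta$ with $\beta$ countable.
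\end{proof}

Lemma~\ref{L:finite} and the fact that EIC implies weak mixing \cite{GlWe16} now give:

\begin{corollary}\label{C:questions}
For each $k\in\N$ there is a rigid rank-one infinite measure-preserving transformation that is $(k+1)$-chaining but not $k$-chaining. There is also one that is EIC, hence weakly mixing, but not boundedly chaining.
\end{corollary}

\section{EIC Is Not a Borel Property}\label{S:borel}

In this section $X=[0,\infty)$ with Lebesgue measure. A coanalytic subset of a Polish space is \textbf{complete} if every coanalytic subset of a zero-dimensional Polish space is its preimage under a continuous map. Such a set is not analytic, so it is not Borel. The trees form a compact metrizable space in the product topology, and the trees without an infinite branch form a complete coanalytic subset \cite[Theorem 27.1]{Ke95}.

\begin{theorem}\label{T:coanalytic}
The set of EIC transformations is a complete coanalytic subset of $\Aut(X,\mu)$. There is a compact set of rigid rank-one transformations in which the EIC ones do not form a Borel set.
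\end{theorem}

\begin{proof}
For each $n$, the condition that $T^nA$ meets $A'$ is open in $\Aut(X,\mu)\times\mathfrak A^2$. So the tuples $(T,B,C,(A_j)_{j\in\N})$ for which $(A_j)$ does not link $B$ to $C$ form a closed set. By Theorem~\ref{T:EIC}, its projection to the first coordinate is the set of transformations that are not EIC. Hence the EIC transformations form a coanalytic set.

Whether a given node is live depends on the membership in $\Theta$ of finitely many sequences. So each column $C_n$ of $T_\Theta$ is a locally constant function of $\Theta$. Two trees with the same $C_n$ give transformations that agree on all levels of $C_n$ but the top one. The width of $C_n$ and the union of its levels do not depend on $\Theta$; the width tends to $0$ and the union increases to $X$. Therefore $\Theta\mapsto T_\Theta$ is continuous. By Theorem~\ref{T:main}, the preimage of the set of EIC transformations is the set of trees without an infinite branch. This proves completeness, and the image of the map is the required compact set.
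\end{proof}

In particular, every Borel sufficient condition for EIC stops at some countable level of the hierarchy.

\begin{corollary}\label{C:bounded}
For every analytic set of EIC transformations in $\Aut(X,\mu)$ there is a countable ordinal that bounds the chaining indices of its members. Also, no nonsingular EIC transformation has all rank-one EIC transformations as factors.
\end{corollary}

\begin{proof}
For the first statement, repeat the last paragraph of the proof of Theorem~\ref{T:EIC} with $T$ as an additional coordinate ranging over the given set. The resulting relation is analytic and well-founded. The second statement follows from Theorems~\ref{T:EIC} and \ref{T:main}, since passing to a factor does not increase the index.
\end{proof}

Although $k$-chaining is also defined by a quantifier over all positive sets, it is much simpler than EIC.

\begin{proposition}\label{P:Gdelta}
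For each $k\in\N$ the $k$-chaining transformations form a $G_\delta$ subset of $\Aut(X,\mu)$. In particular, so do the WDE transformations.
\end{proposition}

\begin{proof}
Let $\mathcal P$ be a countable dense family of sets of finite positive measure. For $P\in\mathcal P$, let $\mathcal F_P$ be the set of $T$ for which there is a measurable $\psi:P\to[0,1]$ with $\int_P\psi\,d\mu\le\mu(P)/(2k+3)$ such that, for all integers $u_0,\ldots,u_k$ with sum $1$,
\begin{equation}\label{E:cover}
\sum_{i=0}^k\big(\psi(x_i)+\psi(T^{u_i}x_i)\big)\ge1\quad\text{for a.e. }(x_0,\ldots,x_k)\in\prod_{i=0}^k(P\cap T^{-u_i}P).
\end{equation}
Given such a $\psi$, the set $A=\{\psi<1/(2k+2)\}$ is positive, and by \eqref{E:cover} the integer $1$ is not a sum of $k+1$ elements of $N(A)$. Conversely, given a positive $A$ with this last property, choose $P\in\mathcal P$ with $\mu(P\setminus A)\le\mu(P)/(2k+3)$. Then the indicator of $P\setminus A$ shows that $T\in\mathcal F_P$. By Proposition~\ref{P:basis}, the $k$-chaining transformations are thus the ergodic ones outside $\bigcup_P\mathcal F_P$. The ergodic transformations form a $G_\delta$ set \cite{ChKa79}, so it remains to show that each $\mathcal F_P$ is closed.

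Let $T_n\to T$, where $T_n\in\mathcal F_P$ has the function $\psi_n$. We may assume that $\psi_n\to\psi$ weak$^*$ in $L^\infty(P)$. Fix the $u_i$ and measurable sets $D_i\subset P$, and integrate \eqref{E:cover} for $T_n,\psi_n$ over $\prod_i(D_i\cap T_n^{-u_i}P)$. The resulting inequality involves only the measures of the sets $D_i\cap T_n^{-u_i}P$ and $T_n^{u_i}D_i\cap P$, and the integrals of $\psi_n$ over them. The indicators of these sets converge in $L^1$, so the inequality passes to the limit. As the $D_i$ are arbitrary, \eqref{E:cover} holds for $T,\psi$.
\end{proof}

\section{Further Observations on Chaining}\label{S:further}

\subsection{Chains Within a Fixed Set}
For an EIC transformation of infinite index, the failure of bounded chaining is visible inside every positive set.

\begin{proposition}\label{P:local}
Let $T$ be an EIC transformation with $\chi(T)\ge\omega$. For every positive $Y$ and every $k\in\N$ there are positive sets $A,B\subset Y$ for which there is no chain $A,T^{g_1}A,\ldots,T^{g_k}A,B$.
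\end{proposition}

\begin{proof}
Otherwise $N(Y)\subset L_k$ by Proposition~\ref{P:basis}. By Theorem~\ref{T:EIC}, the constant sequence $Y,Y,\ldots$ links $Y$ to $TY$, so $1$ is a sum of elements of $N(Y)$. Since $L_k$ is a group, $1\in L_k$, and so $\chi(T)\le k$.
\end{proof}

\subsection{The Example of Haddock, Leng and Silva}
The transformation shown in \cite[Theorem 3.1]{HaLeSi22} to be EIC but not WDE has $H_n=\{0,h_n\}$ and $h_{n+1}=4h_n+1$.

\begin{proposition}\label{P:HK}
This transformation is $3$-chaining but not $2$-chaining.
\end{proposition}

\begin{proof}
Let $A$ be positive. By Lemma~\ref{L:overlap}, applied to a subset of finite measure, $N(A)$ contains $h_{n+1}-h_n$ and $-h_n$ for large $n$. Since $1=(h_{n+1}-h_n)-h_n-h_n-h_n$, we have $1\in L_3$.

By \eqref{E:position}, a sum of three elements of $N(I_1)$ has the form $\sum_{n\ge1}c_nh_n$ with $|c_n|\le3$. If the sum is nonzero and $p$ is the largest index with $c_p\ne0$, then its absolute value is at least $h_p-3\sum_{1\le n<p}h_n=p+4$. So $1\notin L_2$. Now apply Proposition~\ref{P:basis}.
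\end{proof}

\subsection{Free Actions of Other Groups}
The index is also unbounded on the free EIC actions of $\Z^d$, of free groups, and of any other group that maps onto $\Z$.

\begin{proposition}\label{P:groups}
Let $G$ be a countable group with a homomorphism onto $\Z$. For every countable ordinal $\alpha\ge1$, $G$ has an essentially free infinite measure-preserving EIC action with $\chi\ge\alpha$.
\end{proposition}

\begin{proof}
Let $G$ act on $X$ through a transformation of index $\alpha$ from Theorem~\ref{T:main}, and on $Y=[0,1]^G$ by the Bernoulli shift. The diagonal action on $X\times Y$ is essentially free and has $X$ as a factor, so its index is at least $\alpha$.

That it is EIC follows by a standard argument (compare \cite{BaFu14}). Let $\phi:X\times Y\to Z$ be equivariant, where we may assume that the metric on $Z$ is bounded. The group acts by isometries on the separable metric space $L^1(Y,Z)$ by $(gF)(y)=gF(g^{-1}y)$, and $x\mapsto\phi(x,\cdot)$ is equivariant. Since $X$ is EIC, this map is constant a.e., and its value is an equivariant map $Y\to Z$. The Bernoulli shift has ergodic square, so it is EIC, and $\phi$ is constant a.e.
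\end{proof}

\end{document}
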